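\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\s{\textsf{s}}
\def\N{{\cal N}}
\def\E{{\cal E}}
\def\CP{\mathbb{CP}}
\def\C{\mathbb{C}}
\def\Ex{\mathbb{E}}
\def\PT{{\rm PT}}
\def\Trop{{\rm Trop}}
\def\Gram{{\rm Gram}}
\def\vol{{\rm vol}}
\def\Soft{{\rm Soft}}

\title{Scattering Equations on $X(k,n)$:\\ From Counting Solutions to Tropical Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential growth of the number of solutions to the scattering equations of Cachazo, Early, Guevara and Mizera for $n$ points on $\CP^{k-1}$. For every fixed $k\geq3$ we prove that this number is $\big(n^{(k-1)^2}/((k-1)!)^k\big)^n e^{o(n)}$, which for $k=3$ reads $(n^4/8)^n e^{o(n)}$. It exceeds the lower bound from soft limits by a factor $e^{(k-1)^2n+o(n)}$. As a consequence, $d\log$ integrands span only an exponentially small part of the space of functions on the solutions. We also prove, for all $k$ and $n$ and any two orderings, that the biadjoint amplitude is the Laplace transform of the intersection of two positive tropical Grassmannians. We find its overall sign and show that the pairs of orderings for which it vanishes do not depend on $k$.
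\end{abstract}

\section{Introduction: Scattering Equations at All Multiplicities}

Consider $n$ points on $\CP^{k-1}$ with homogeneous coordinates $x_a\in\C^k$. To each $k$-element set of labels $I$ one associates a bracket $p_I:=\det(x_a)_{a\in I}$. The configurations with no vanishing bracket, taken up to projective transformations, form the space $X(k,n)$. Throughout we write
\be
K:=k-1,\qquad d:=\dim X(k,n)=K(n-k-1).
\ee
Cachazo, Early, Guevara and Mizera (CEGM) \cite{CEGM} introduced the potential
\be\label{pot}
{\cal S}:=\sum_I\s_I\log p_I,\qquad \sum_{I\ni a}\s_I=0\quad\forall a,
\ee
and the scattering equations $d{\cal S}=0$ on $X(k,n)$. For generic kinematics $\s_I$ the number of solutions $\N^{(k)}_n$ equals $(-1)^d\chi(X(k,n))$ \cite{Huh}.

For $k=2$ there are $(n-3)!$ solutions \cite{CHY1}. For $k=3$, CEGM found $\N^{(3)}_6=26$. They computed the six-point biadjoint amplitudes by summing over these solutions and matched them to the tropical Grassmannian. In this work we take up both the count and the amplitudes at arbitrary multiplicity.

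The next values, $\N^{(3)}_7=1272$, $\N^{(3)}_8=188\,112$ and $\N^{(3)}_9=74\,570\,400$, were obtained in \cite{CR,CUZ,LD}, and \cite{LD} also gives a numerical value for $\N^{(4)}_8$. To our knowledge the best lower bound for general $n$ comes from taking one particle soft at a time \cite{CEGM,CUZ,LD}. It grows as $\big(n^{K^2}/(e^{K^2}K!^k)\big)^n$. The solutions that it misses are called singular. They are governed by realization spaces of matroids, which have been analyzed case by case and become arbitrarily complicated as $n$ grows.

Our main result is that \emph{for every fixed $k\geq3$, as $n\to\infty$,}
\be\label{main}
\boxed{\ \N^{(k)}_n=\left(\frac{n^{(k-1)^2}}{\big((k-1)!\big)^k}\right)^{\!n}e^{o(n)}.\ }
\ee
The exponent $(k-1)^2$ is familiar from the enumeration of order types \cite{GP,Alon}. The content of \eqref{main} is the exact constant.

The upper bound in \eqref{main} is a B\'ezout-type estimate, which we give in Section~\ref{sec:crit}. There we also show that isolated configurations with $d$ vanishing brackets give rise to solutions. The difficulty is to prove that there are almost as many such configurations as B\'ezout's theorem allows, even though brackets are far from generic polynomials. In Section~\ref{sec:lower} we reduce this to an estimate on the volume of incidence varieties. We prove the estimate in Section~\ref{sec:random} by starting from random points, where many brackets are small, and flowing until they vanish exactly.

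In Section~\ref{sec:trop} we turn to the biadjoint amplitudes $m^{(k)}_n(\alpha|\beta)$. For $\alpha=\beta$ their tropical description was proved by Arkani-Hamed, He and Lam \cite{AHL}, see also \cite{CE}. For $\alpha\neq\beta$ it has been verified for $(k,n)=(3,6),(3,7),(4,7),(3,8)$ \cite{CEGM,CEZ}, and the overall sign is raised as a question in \cite{Early}. We prove the formula in general, including its sign, and find all vanishing amplitudes.

In Section~\ref{sec:miss} we use \eqref{main} to show that for $k\geq3$ and large $n$ no family of $d\log$ integrands can be a basis for a Kawai--Lewellen--Tye (KLT) construction. Section~\ref{sec:disc} discusses what remains open. Appendix~\ref{app:prob} contains the probabilistic estimates and Appendix~\ref{app:inter} a counting version of restricted invertibility.

\section{\label{sec:crit}Critical Points: Soft Limits and Vertices}

Fix the first $k$ points to be the coordinate points and the next one to be $(1,\ldots,1)$. We call these $k+1$ points the frame, and write the others as $(1,z_{a,1},\ldots,z_{a,K})$. In this chart $n$ brackets are constant. Momentum conservation determines their coefficients and leaves all other $\s_I$ free. Up to signs, each $z_{a,i}$ and each $z_{a,i}-1$ is a bracket.

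\subsection{Soft Limits}

Let $U$ be the complement in an affine space of hypersurfaces $f_1=0,\ldots,f_M=0$, which include the coordinate hyperplanes. Let $\N(U)$ be the number of critical points of $\sum s_i\log f_i$ for generic $s$. The critical equations can be solved for the coefficients of the coordinates. Hence the pairs $(x,s)$ with $x$ critical form a smooth irreducible variety of dimension $M$. Projecting to $s\in\C^M$ gives three standard facts.
\begin{itemize}
\item[(i)] For generic $s$ all critical points are nondegenerate and avoid any given proper subvariety.
\item[(ii)] For any $s$ there are at most $\N(U)$ nondegenerate critical points, since these persist when $s$ is perturbed.
\item[(iii)] Removing further hypersurfaces cannot decrease $\N(U)$. This follows from (i) and (ii) by setting the new coefficients to zero.
\end{itemize}

Now call the first $m$ particles hard and the others soft. Let ${\cal F}_{m,n}$ be the generic fiber of $X(k,n)\to X(k,m)$. Multiply every term of ${\cal S}$ that involves a soft particle by $\tau$, and divide the soft equations by $\tau$. At $\tau=0$ the system is block triangular, and by (i) the hard solutions are generic configurations. The implicit function theorem then gives
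\be\label{fib}
\N^{(k)}_n\geq\N^{(k)}_m\,\N({\cal F}_{m,n}).
\ee
For a single soft particle we write $\Soft^{(k)}_n:=\N({\cal F}_{n-1,n})$, as in \cite{CEGM}. Keeping only the hypersurfaces $z_{n,i}=0,1$ and using (iii) shows that $\Soft^{(k)}_n\geq1$.

\subsection{Upper Bound}

Compactify the chart to $(\CP^K)^{n-k-1}$, with hyperplane classes $h_a$. The bracket $p_I$ has class $h_I:=\sum_{a\in I,\,a>k+1}h_a$. Perturb every nonconstant bracket, other than the coordinates, to a generic section of the same class. The $\N^{(k)}_n$ nondegenerate solutions persist. By Bertini's theorem the new divisors and the toric boundary have normal crossings. The generic number of critical points is then the top Chern class of the logarithmic cotangent bundle \cite{CHKS,Huh}, and so
\be
\N^{(k)}_n\leq\Big[\prod_ah_a^K\Big]\prod_I\frac1{1-h_I}.
\ee
Here the last product runs over the perturbed brackets, and the square bracket extracts a coefficient. Intersection-theoretic upper bounds for related configuration counts appear in \cite{FNS}.

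To estimate the coefficient write $(1-h_I)^{-1}=\Ex\,e^{\xi_Ih_I}$, where the $\xi_I$ are independent exponential variables of mean one. The coefficient becomes $\Ex\prod_a(\Gamma_a^K/K!)$, where $\Gamma_a:=\sum_{I\ni a}\xi_I$ has at most $b:=\binom{n-1}K$ terms. By H\"older's inequality, $\Ex\prod_a\Gamma_a^K\leq\max_a\Ex\,\Gamma_a^d\leq b(b+1)\cdots(b+d-1)$. Therefore
\be\label{upper}
\N^{(k)}_n\leq\frac{\big(\binom{n-1}K+d\big)^d}{K!^{\,n-k-1}},\qquad
\Soft^{(k)}_n\leq\frac{\big(\binom{n-1}K+K\big)^K}{K!},
\ee
where the second bound is the same argument with one moving point. For $k\geq3$ we have $d=o(b)$, so the first bound proves the upper half of \eqref{main}.

\subsection{\label{sec:vertex}Solutions Near a Vertex}

Let $U$ be the complement in a torus of a finite collection of hypersurfaces $p_I=0$. By a \emph{vertex} we mean a pair $(y,B)$, with $y$ a point of the torus and $B$ a subcollection, such that two conditions hold. First, the $p_I$ with $I\in B$ vanish at $y$ and are local coordinates there. Second, every other $p_e$ that vanishes at $y$ has $dp_e(y)\neq0$. For each such extra $e$ we define a nonempty set $C(e)\subseteq B$ by the expansion at $y$,
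\be\label{circ}
dp_e=\sum_{I\in C(e)}c_{e,I}\,dp_I,\qquad c_{e,I}\neq0.
\ee
We claim that
\be\label{vertex}
\N(U)\geq\sum_{(y,B)}\exp\Big(-\sum_e\frac1{|C(e)|}\Big).
\ee
The argument is a local form of the broken-circuit description of tropical critical points of hyperplane arrangements \cite{LD,AEP}.

Choose distinct weights $w_I\in(1,2)$. For small $t>0$ consider the potential
\be
W+\sum_It^{w_I}\log p_I,
\ee
where $W$ is a generic linear combination of the logarithms of the torus coordinates. There are finitely many vertices, so we may assume that $g_I:=\partial W/\partial p_I(y)$ is nonzero at each of them, for all $I\in B$. Call a vertex \emph{active} if $w_e>\min_{I\in C(e)}w_I$ for every extra $e$.

Near an active vertex put $p_I=t^{w_I}\zeta_I$ for $I\in B$. The critical equations become
\be
\frac1{\zeta_I}+\frac{\partial W}{\partial p_I}+\sum_{e\notin B}\frac{t^{w_e}}{p_e}\frac{\partial p_e}{\partial p_I}=0,\qquad I\in B.
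\ee
The terms with $p_e(y)\neq0$ tend to zero with $t$. For an extra $e$, let $I_0$ be the element of $C(e)$ of smallest weight. Quadratic terms are $O(t^2)$ and $w_{I_0}<2$, so $p_e=t^{w_{I_0}}(c_{e,I_0}\zeta_{I_0}+o(1))$. Its term is therefore $O(t^{w_e-w_{I_0}})$, which also tends to zero. These estimates are locally uniform for nonzero $\zeta_I$. The limiting system has the nondegenerate solution $\zeta_I=-1/g_I$, so for small $t$ there is a nondegenerate critical point in $U$.

Different active vertices give different critical points. Indeed, $y$ is the limit of the critical point, and $B$ is the set of $I$ for which $t^{w_I}/p_I$ does not tend to zero. By (ii), $\N(U)$ is at least the number of active vertices.

Finally, let the $u_I:=w_I-1$ be independent and uniform on $(0,1)$. Given the weights in $B$, the vertex is active with probability $\prod_e(1-\min_{I\in C(e)}u_I)$. The logarithm of the factor labeled by $e$ has mean $-1/|C(e)|$. Jensen's inequality now gives \eqref{vertex}.

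\section{\label{sec:lower}Incidence Varieties and the Lower Bound}

In this section and the next, $k\geq3$. Fix a small $\delta>0$, take $\nu$ points with no gauge fixing, and set
\be
Y:=(\CP^K)^\nu,\qquad j:=\lfloor(1-\delta)K\nu\rfloor,\qquad q:=K\nu-j.
\ee
Let $H$ be a set of $j$ brackets, and let $V\subset Y$ be an irreducible component of their common zero set. We call $(H,V)$ \emph{admissible} if the following hold at a generic point of $V$.
\begin{itemize}
\item[(A1)] The $dp_I$ with $I\in H$ are linearly independent, so that $\dim V=q$.
\item[(A2)] Any $K$ of the points are linearly independent.
\item[(A3)] $\sum_e1/|C(e)|\leq\delta\nu$, where $e$ runs over the brackets outside $H$ that vanish on $V$.
\end{itemize}
In (A3) the differential $dp_e$ is conormal to $V$, and it is nonzero by (A2). Hence \eqref{circ} defines a nonempty set $C(e)\subseteq H$.

For $r=(r_1,\ldots,r_\nu)$ with $\sum r_a=q$ let $\deg_rV:=\int_V\prod h_a^{r_a}$ and $r!:=\prod r_a!$. The key estimate, proved in Section~\ref{sec:random}, is that \emph{for all sufficiently large $\nu$,}
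\be\label{key}
\sum_{(H,V)\ {\rm admissible}}\ \sum_r\frac{\deg_rV}{r!}\ \geq\ \frac{(1-4\delta)^j}{K!^{\,\nu}}\binom{\nu-1}K^{j}.
\ee
Let us first see how it implies \eqref{main}.

\subsection{Cutting with Hard Particles}

Take $m:=\lceil3K^2\delta n\rceil$ hard particles in generic position, and let the other $\nu:=n-m$ be soft. We remove two kinds of hypersurfaces from the torus of soft coordinates. The first are the brackets of $k$ soft points. The second are the brackets $(J,a)$, made of one soft point $a$ and a set $J$ of $K$ hard points outside the frame. By (iii) the resulting space $U$ satisfies $\N({\cal F}_{m,n})\geq\N(U)$.

Fix an admissible pair $(H,V)$ and a vector $r$. For each $a$ choose $r_a$ brackets $(J,a)$, in such a way that all $q$ sets $J$ are disjoint. For large $n$ we have $Kq+k+1\leq m/2$, so the number of choices is at least
\be\label{choices}
\frac1{r!}\binom{\lfloor m/2\rfloor}K^{q}.
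\ee
Disjoint sets of generic points span independent generic hyperplanes. By Kleiman's theorem \cite{Kleiman} these cut $V$ transversally in $\deg_rV$ points, all lying in any prescribed dense open subset of $V$. We take this subset to be inside the torus, which is possible because $V$ is ${\rm PGL}(k)$-invariant. We also require that (A1) and (A2) hold on it and that the sets $C(e)$ are the generic ones.

No other bracket $(J',a')$ vanishes at these points. To see this, consider the variety of pairs made of a point of the open subset and a hard configuration for which the $q$ chosen brackets vanish. It is a fiber bundle over the open subset with irreducible fibers, and it has the same dimension as the space of hard configurations. It is therefore enough to find one point on it where $(J',a')$ is nonzero. If $J'$ was chosen for some $a\neq a'$, take a hyperplane through $x_a$ that misses $x_{a'}$. This exists by (A2). Otherwise every chosen $J$ has an element outside $J'$. Placing that element at the corresponding soft point satisfies all $q$ conditions and leaves the points of $J'$ free.

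Each intersection point is thus a vertex, with $B$ made of $H$ and the $q$ chosen brackets. These vertices are all distinct. Indeed, $B$ determines $H$ and the choice, and by (A1) the point lies on only one component $V$. The extra brackets are exactly those in (A3). Combining \eqref{vertex}, \eqref{key} and \eqref{choices} gives
\be\label{fiberbound}
\N({\cal F}_{m,n})\geq e^{-\delta\nu}\,\frac{(1-4\delta)^j}{K!^{\,\nu}}\binom{\lfloor m/2\rfloor}K^{q}\binom{\nu-1}K^{j}.
\ee

\subsection{Completing the Count}

The same construction applies to a single soft point, with $H$ empty and $V=\CP^K$. It gives $\Soft^{(k)}_n\geq\binom{n-O(1)}K^K/K!$. Together with \eqref{upper} this shows that $\Soft^{(k)}_n=(1+O(1/n))\,n^{K^2}/K!^k$, in agreement with the polynomials in \cite{CEGM,CUZ,LD}. Define $\Lambda_n:=n^{K^2}/K!^k$. By \eqref{fib} and Stirling's formula,
\be\label{naive}
\N^{(k)}_n\geq\prod_{l=k+2}^n\Soft^{(k)}_l=\Lambda_n^{\,n}\,e^{-K^2n+O(\log n)}.
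\ee

We use \eqref{naive} only for the $m$ hard particles. Since $m/n\to3K^2\delta$, it gives $\N^{(k)}_m\geq\Lambda_n^{\,m}e^{-O(\delta\log(1/\delta))n}$. For large $n$ the two binomial coefficients in \eqref{fiberbound} are at least $\delta^Kn^K/K!$ and $(1-O(\delta))\,n^K/K!$. Moreover $q=O(\delta n)$ and $j+q=K\nu$. Hence $\N({\cal F}_{m,n})\geq\Lambda_n^{\,\nu}e^{-O(\delta\log(1/\delta))n}$, and \eqref{fib} yields
\be
\N^{(k)}_n\geq\Lambda_n^{\,n}\,e^{-O(\delta\log(1/\delta))\,n}
\ee
for all $n$ larger than some $n_0(k,\delta)$. The implied constant depends only on $k$. Since $\delta$ is arbitrary, this is the lower half of \eqref{main}.

\section{\label{sec:random}From Random Points to Exact Incidences}

We now prove \eqref{key}. Give $\CP^K$ the Fubini--Study metric induced from the unit sphere, so that its volume is $\pi^K/K!$. The K\"ahler class of $Y$ is $\pi\sum h_a$, and therefore
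\be\label{wirt}
\vol(V)=\pi^q\sum_r\frac{\deg_rV}{r!}.
\ee
Unlike a degree, a volume can be bounded from below by looking at only part of $V$. This allows us to ignore all degenerate configurations.

In this section and in Appendix~\ref{app:prob} the $x_a$ are unit vectors, and implied constants may depend on $k$ and $\delta$. Define $L$ and $\varepsilon$ by
\be\label{eps}
L:=\log\nu,\qquad\binom{\nu-1}K\varepsilon^2=L.
\ee

\subsection{Nearly Vanishing Brackets}

For a set $J$ of $K$ labels let $\rho_J:=\|\bigwedge_{a\in J}x_a\|\leq1$. A tangent vector to $Y$ is a collection of vectors $\xi_a\perp x_a$. Let $v_I\in\C^{K\nu}$ be the derivative of $p_I$ in these directions. It is supported on the points of $I$, and its component at $a\in I$ has squared norm $\rho_{I\setminus a}^2-|p_I|^2$. For a constant $\eta>0$ define
\be
\E:=\big\{I:\ |p_I|\leq\varepsilon\ \text{ and }\ \rho_{I\setminus a}\geq\eta\ \ \forall a\in I\big\}.
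\ee
The \emph{incidence graph} of a set of brackets is the bipartite graph that joins each bracket to its $k$ points.

In Appendix~\ref{app:prob} we prove the following for a suitable $\eta=\eta(k,\delta)$. \emph{If $x\in Y$ is uniformly random, then with probability tending to one there are a set $R$ of retained points and a set $\E'\subseteq\E$ of brackets contained in $R$ with these properties.}
\begin{itemize}
\item[(R1)] The matrix $G':=\sum_{I\in\E'}v_Iv_I^\dagger$ has at least $D:=\lceil(1-\delta/2)K\nu\rceil$ eigenvalues that are $\geq(1-2\delta)L$.
\item[(R2)] For $a\in R$ and $t\geq1$, at most $4L^8t^2$ of all the brackets containing $a$ have $|p_I|\leq t\varepsilon$.
\item[(R3)] For $a\in R$ the first coordinate obeys $|x_{a,0}|\geq L^{-3}$. For $J\subset R$ we have $\rho_J\geq\nu^{5/8}\varepsilon$.
\item[(R4)] The incidence graph of $\E'$ has no cycle of length $\leq2\sqrt L$.
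\end{itemize}

\subsection{Choosing the Brackets}

For $H\subseteq\E'$ let $\Gram_H(v)$ be the Gram matrix of the $v_I$ with $I\in H$. Call $H$ \emph{good} at $x$ if $|H|=j$ and all eigenvalues of $\Gram_H(v)$ are at least $L^{-8}$.

We need the following fact, proved in Appendix~\ref{app:inter}. \emph{If $u_1,\ldots,u_M\in\C^D$ satisfy $\sum u_tu_t^\dagger=\mathbb{I}$ and $j<D$, then}
\be\label{ri}
\sum_{\substack{|H|=j\\ \Gram_H(u)>\theta\,\mathbb{I}}}\det\Gram_H(u)\geq(1-\delta)^j\binom Dj,\qquad\theta:=\frac{\delta\,(\sqrt D-\sqrt j)^2}M.
\ee
Let $P$ be the projection onto the span of the top $D$ eigenvectors of $G'$. On that span put $u_I:=G'^{-1/2}Pv_I$ for $I\in\E'$. Then $\sum u_Iu_I^\dagger=\mathbb{I}$, and by (R1) we have $\Gram_H(v)\geq(1-2\delta)L\,\Gram_H(u)$. By (R2), $M=|\E'|\leq4L^8\nu$, so $\theta$ is at least a constant times $L^{-8}$. For large $\nu$ every $H$ in \eqref{ri} is therefore good, and
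\be
\sum_{H\ {\rm good}}\det\Gram_H(v)\geq\big((1-3\delta)L\big)^j.
\ee
Let $Y_H\subset Y$ be the set of $x$ at which $H$ is good for some $R$ and $\E'$ obeying (R1)--(R4). Integrating over $Y$ gives
\be\label{integrated}
\sum_H\int_{Y_H}\det\Gram_H(v)\,d\vol\ \geq\ \frac12\Big(\frac{\pi^K}{K!}\Big)^{\nu}\big((1-3\delta)L\big)^j.
\ee

\subsection{Flowing to the Incidence Variety}

Fix $H$. Let $F=(F_I)_{I\in H}$ be the holomorphic map given by the brackets in inhomogeneous coordinates, $F_I:=p_I/\prod_{a\in I}x_{a,0}$. Put $\kappa_I:=\prod_{a\in I}|x_{a,0}|$, so that $|p_I|=\kappa_I|F_I|$. Starting from $\gamma(0)=x\in Y_H$, solve
\be\label{flow}
dF(\dot\gamma)=-F(x),\qquad\dot\gamma\perp\ker dF.
\ee
Along this path $F(\gamma(t))=(1-t)F(x)$, and only the points that occur in $H$ move.

We claim that the path exists up to $t=1$ and has length at most
\be\label{Delta}
\Delta:=2L^4\varepsilon\sqrt j\leq\nu^{-1/2}L^{O(1)}.
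\ee
The inequality follows from \eqref{eps} and uses $k\geq3$. Let $x'$ be within distance $\Delta$ of $x$, and compare tangent spaces by parallel transport in each factor. By (R3), the covector $\kappa_I(x)\,dF_I(x')$ differs from $v_I(x)$, up to a phase, by at most $\Delta L^{O(1)}$. Each covector involves $k$ points, and by (R2) each point occurs in at most $4L^8$ of them. The two matrices with these rows therefore differ by at most $\Delta L^{O(1)}$ in operator norm. This is much smaller than $L^{-4}$, which bounds the singular values of $(v_I)_{I\in H}$ from below. Hence all their singular values agree up to factors $1+o(1)$. The vector $(\kappa_I(x)F_I(x))_{I\in H}$ has norm at most $\varepsilon\sqrt j$, so the speed in \eqref{flow} stays below $\Delta$. This proves the claim.

Write $y:=\gamma(1)$, so that $F(y)=0$. The same estimates show that, uniformly in $x$ and $H$,
\be\label{compare}
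\det\Gram_H(v)=e^{o(\nu)}\det(dF\,dF^\dagger)(x)\prod_{I\in H}\kappa_I(x)^2,\qquad\kappa_I(x)=(1+o(1))\,\kappa_I(y).
\ee

The flow \eqref{flow} is the usual symplectic parallel transport between fibers of $F$. The fibers are complex submanifolds, so $\dot\gamma$ is orthogonal to them also with respect to the K\"ahler form $\omega$. Thus $\iota_{\dot\gamma}\omega$ vanishes on the preimage of the segment from $F(x)$ to $0$. By Cartan's formula the flow preserves the restriction of $\omega$ to the fibers, and hence their volume forms. Moreover, the map $\Psi(x):=(y,F(x))$ is injective, since the flow can be run backwards.

Using the coarea formula and \eqref{compare} we obtain
\be
\int_{Y_H}\det\Gram_H(v)\,d\vol=e^{o(\nu)}\int_{\Psi(Y_H)}\prod_{I\in H}\kappa_I(y)^2\;d\vol(y)\,d^{2j}c,
\ee
where $c=F(x)\in\C^j$ and $d\vol(y)$ is the volume form on $F=0$. On $\Psi(Y_H)$ we have $|c_I|\leq(1+o(1))\,\varepsilon/\kappa_I(y)$. Integrating over $c$ gives
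\be\label{tube}
\int_{Y_H}\det\Gram_H(v)\,d\vol\leq e^{o(\nu)}(\pi\varepsilon^2)^j\sum_V\vol(V),
\ee
where $V$ runs over the components that contain an endpoint $y$. Equations \eqref{wirt}, \eqref{eps}, \eqref{integrated} and \eqref{tube} imply \eqref{key}, provided that all these pairs $(H,V)$ are admissible.

\subsection{Admissibility}

We have seen that $dF$ is surjective at $y$, which gives (A1). Let $\Delta_a$ be the distance from $x_a$ to $y_a$, so that $\sum\Delta_a^2\leq\Delta^2$. Both $|p_I|$ and $\rho_J$ are $1$-Lipschitz in each point. Since $\Delta\ll\nu^{5/8}\varepsilon$, (R3) shows that any $K$ retained points are still independent at $y$. The points outside $R$ do not occur in $H$ and move freely on $V$. This gives (A2). It also shows that every bracket $e$ that vanishes on $V$ is contained in $R$.

To prove (A3) we first bound the number of such $e$. Since $p_e(y)=0$, we have $|p_e(x)|\leq k\max_{a\in e}\Delta_a$. By (R2) their number is at most
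\be\label{extra}
\sum_{a\in R}4L^8\big(1+k\Delta_a/\varepsilon\big)^2\leq\nu L^{O(1)}.
\ee

Next we show that each $C(e)$ is large. By (A2), a vanishing bracket has a nonzero derivative with respect to each of its points. It follows from \eqref{circ} that a point lying in exactly one member of $C(e)$ must lie in $e$. The incidence graph of $C(e)$ therefore has at most $k$ leaves. It cannot consist of a single bracket, since that bracket would equal $e$. It cannot be a forest with two or more brackets either, since it would then have at least $2k-2>k$ leaves. Hence it contains a cycle, and (R4) gives $|C(e)|>\sqrt L$.

This graph has $k|C(e)|$ edges and at most $|C(e)|+k(|C(e)|+1)/2$ nodes. Its average degree is thus at least $4k/(k+2)-o(1)>2.2$. A graph with average degree $\bar d\geq2$ and girth $g$ has at least $(\bar d-1)^{\lfloor g/2\rfloor-1}$ nodes \cite{Moore}. Using (R4) again we find $|C(e)|\geq e^{c\sqrt L}$ for a constant $c>0$. Together with \eqref{extra} this gives $\sum_e1/|C(e)|=o(\nu)$, which implies (A3). This completes the proof of \eqref{key}, and hence of \eqref{main}.

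\section{\label{sec:trop}Tropical Grassmannians and Biadjoint Amplitudes}

In this section $2\leq k\leq n-2$ is arbitrary. For an ordering $\alpha$ let $\PT(\alpha):=1/\prod_i\det(x_{\alpha_i},\ldots,x_{\alpha_{i+k-1}})$, with indices modulo $n$. In the chart of Section~\ref{sec:crit} the biadjoint amplitude is
\be
m^{(k)}_n(\alpha|\beta):=\sum_{\rm solutions}\frac{\PT(\alpha)\,\PT(\beta)}{\det(-\Phi)},
\ee
where $\Phi$ is the Hessian of ${\cal S}$. This differs from the convention of \cite{CEGM} by $(-1)^d$, which is trivial for $k=3$. By relabeling we may take $\alpha=(1,2,\ldots,n)$.

\subsection{Two Ingredients}

The first ingredient is the web parametrization \cite{Postnikov,SW1,SW2,AHL}. It identifies $X(k,n)$ with the subset of a torus, with coordinates $y_1,\ldots,y_d$, where certain polynomials $P_I(y)$ do not vanish. The $P_I$ represent the brackets with increasing labels and have nonnegative coefficients. Moreover,
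\be
\Omega_\alpha:=\PT(\alpha)\,d^dz=\pm\,d\log y_1\wedge\cdots\wedge d\log y_d.
\ee
For $u\in\mathbb{R}^d$ let $\pi_I(u)$ be the minimum of $u\cdot\mu$ over the exponents $\mu$ of $P_I$. The map $u\mapsto\pi(u)$ is a bijection onto the positive tropical Grassmannian $\Trop^\alpha$, taken modulo its lineality space. Relabeling gives coordinates $y'$, a form $\Omega_\beta$ and a fan $\Trop^\beta$.

The second ingredient is the localization formula of Matsubara-Heo \cite[Theorem 1.3 and Corollary 1.4]{MH}, which extends that of Mizera \cite{Mizera}. Take a smooth projective compactification of $X(k,n)$ whose boundary has simple normal crossings. For logarithmic forms $\Omega=\varphi\,d^dz$ and $\Omega'=\varphi'\,d^dz$, and generic kinematics,
\be\label{loc}
\sum_{\rm solutions}\frac{\varphi\,\varphi'}{\det(-\Phi)}=\sum_o\frac{{\rm Res}_o\Omega\ {\rm Res}_o\Omega'}{\prod_{{\cal D}\ni o}{\rm Res}_{\cal D}\,d{\cal S}}.
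\ee
Here $o$ runs over the corners, i.e., the points where $d$ boundary divisors ${\cal D}$ meet.

\subsection{General Formula}

Choose a smooth projective fan in $\mathbb{R}^d$ such that $\pi$ is linear on each maximal cone $\sigma$. Let $r_1^\sigma,\ldots,r_d^\sigma$ be the primitive rays of $\sigma$. Let $w_l$ be the number of $i\in\mathbb{Z}/n$ with $\beta_i>\beta_{i+l}$. We prove that
\be\label{amp}
\boxed{\ m^{(k)}_n(\alpha|\beta)=\epsilon(\beta)\sum_{\sigma:\ \pi(\sigma)\subset\Trop^\beta}\ \prod_{i=1}^d\frac1{\s\cdot\pi(r^\sigma_i)},\qquad\epsilon(\beta):=(-1)^{\sum_{l=1}^{k-1}(k-l)(w_l-l)}.\ }
\ee
We also show that the interiors of the other cones miss $\Trop^\beta$. The sum is therefore the Laplace transform $\int e^{-\s\cdot\pi(u)}d^du$ of $\Trop^\alpha\cap\Trop^\beta$. For $k=2$ the sign is the known one, with $w_1$ the winding number \cite{Mizera2}.

Consider the toric variety of the fan. Near the fixed point $o_\sigma$ it has coordinates $\zeta_i$. There $P_I$ equals $\prod_i\zeta_i^{\pi_I(r_i^\sigma)}$ times a function that is positive at $o_\sigma$. The boundary of $X(k,n)$ thus already has normal crossings near $o_\sigma$, and the residues of $d{\cal S}$ there are $\s\cdot\pi(r_i^\sigma)$. By Hironaka's theorem we can resolve the rest of the boundary without changing $X(k,n)$ or these neighborhoods.

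Only the corners $o_\sigma$ contribute to \eqref{loc}. Indeed, at any corner $o$ we can write $y_i$ as a unit times $\prod_l\zeta_l^{A_{il}}$, and then ${\rm Res}_o\Omega_\alpha=\pm\det A$. If this is nonzero, choose positive weights $\lambda$ such that $A\lambda$ is interior to some $\sigma$. The image of the path $\zeta_l=t^{\lambda_l}$ in the toric variety tends to $o_\sigma$ as $t\to0$. Hence $o=o_\sigma$, and the residue is $\pm1$.

Now write $\Omega_\beta=f\,\Omega_\alpha$ with $f:=\PT(\beta)/\PT(\alpha)$, and sort the labels in every bracket. A pair of labels $l$ steps apart occurs in $k-l$ brackets of a Parke--Taylor factor, and $w_l=l$ for $\alpha$ itself. It follows that $f$ is $\epsilon(\beta)$ times a Laurent monomial in the $P_I$.\footnote{For example, $k=3$ and $\beta=123465$ give $f=P_{345}P_{126}/(P_{346}P_{125})$, so $\epsilon=+1$. The overall signs printed in the six-point examples of \cite{CEGM} do not all agree with this rule. Their tropical formula is stated only up to a sign.} Let $\ell(\pi)$ be the linear function obtained by tropicalizing this monomial. Near $o_\sigma$,
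\be
f=\epsilon(\beta)\prod_i\zeta_i^{\ell(\pi(r^\sigma_i))}\times(\text{a function positive at }o_\sigma).
\ee
Since $\Omega_\beta$ is logarithmic, none of the exponents is negative. Hence $\ell\geq0$ on $\Trop^\alpha$. Exchanging the two orderings gives $\ell\leq0$ on $\Trop^\beta$. This leaves two cases.

Suppose that $\ell$ is not identically zero on $\pi(\sigma)$. Then $f(o_\sigma)=0$ and the corner does not contribute. Also $\ell>0$ on the interior of $\pi(\sigma)$, which therefore misses $\Trop^\beta$.

Suppose instead that $\ell$ vanishes on $\pi(\sigma)$. Write $y'_i$ as a unit times $\prod_l\zeta_l^{A'_{il}}$, so that $|\det A'|=|f(o_\sigma)|\neq0$. The units can be absorbed into the $\zeta_l$, which shows that $\zeta\mapsto y'$ is $|\det A'|$-to-one near $o_\sigma$. But $y'$ is injective on $X(k,n)$. Therefore $|\det A'|=1$ and $f(o_\sigma)=\epsilon(\beta)$. Finally, take a path $\zeta_l=t^{\lambda_l}$ with $\lambda$ positive and generic. Then $A'\lambda$ is generic, so each bracket has a single leading monomial in $y'$. The orders of the brackets along the path thus define a point of $\Trop^\beta$. Such points are dense in $\pi(\sigma)$, so $\pi(\sigma)\subset\Trop^\beta$. Inserting the two cases into \eqref{loc} proves \eqref{amp}.

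\subsection{Vanishing Amplitudes}

CEGM observed that at six points the same amplitudes vanish for $k=2$ and $k=3$. This holds in general: \emph{for $2\leq k\leq n-2$, the amplitude $m^{(k)}_n(\alpha|\beta)$ is nonzero if and only if some cubic tree is planar for both $\alpha$ and $\beta$.} The case $k=2$ is in \cite{CHY2}, and $k=n-2$ is dual to it \cite{CEGM}. We may therefore assume $k\leq n-3$.

There are kinematics with $\s\cdot\pi(u)>0$ for all $u\neq0$ \cite{AHL}, so the terms of \eqref{amp} cannot cancel. The amplitude is thus nonzero exactly when $\Trop^\alpha\cap\Trop^\beta$ has dimension $d$. We use two theorems of Speyer and Williams \cite{SW2}, the first of which was also proved in \cite{AHLS}. First, $\Trop^\alpha$ is cut out by the relations
\be\label{three}
\pi_{Sac}+\pi_{Sbd}=\min(\pi_{Sab}+\pi_{Scd},\ \pi_{Sad}+\pi_{Sbc}),
\ee
where $a,b,c,d$ are four labels ordered as in $\alpha$, and $S$ is a set of $k-2$ other labels. Second, at a generic point of $\Trop^\alpha$ every octahedron of the hypersimplex is subdivided. This means that the three sums in \eqref{three} are never all equal.

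Suppose that a cubic tree is planar for both orderings, and give its edges positive lengths. Realize it by real Puiseux series $t_a$, ordered as in either $\alpha$ or $\beta$, and put $x_a=(1,t_a,\ldots,t_a^K)$. The Vandermonde formula gives $\pi_I=\sum_{\{a,b\}\subset I}{\rm val}(t_a-t_b)$. Modulo lineality this depends only on the metric tree, so it lies in $\Trop^\alpha\cap\Trop^\beta$. Since the tree is cubic, one sum in each relation \eqref{three} is strictly larger than the other two. At nearby points of $\Trop^\alpha$ the same sum is the largest and the other two are equal. These points then obey the relations for $\beta$ as well, so the intersection has dimension $d$.

Suppose now that there is no common tree, and rotate $\beta$ so that $\beta_n=n$. Then $\beta_1\cdots\beta_{n-1}$ is not a separable permutation, and so it contains the pattern $2413$ or $3142$ \cite{BBL}. Together with $n$ this gives five labels, no two of which are adjacent in both induced cyclic orders. Since $k\leq n-3$, we can choose $S$ disjoint from them. For $\pi$ in the intersection, the $\pi_{Sab}$ define a five-leaf tree that is planar for both orders, and hence has no internal edge. All three sums in \eqref{three} are then equal. The intersection contains no generic point of $\Trop^\alpha$, and the amplitude vanishes.

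\section{\label{sec:miss}What Soft Limits and Logarithmic Forms Miss}

For $k=2$ every solution is regular in a soft limit. For $k\geq3$ the regular solutions make up a fraction $\phi_n:=\Soft^{(k)}_n\N^{(k)}_{n-1}/\N^{(k)}_n$ of the total. Comparing \eqref{main} with \eqref{naive} gives
\be
\lim_{n\to\infty}\big(\phi_{k+2}\,\phi_{k+3}\cdots\phi_n\big)^{1/n}=e^{-(k-1)^2}.
\ee
For $k=3$ the known counts give $\phi_n\approx1,\ 0.86,\ 0.68,\ 0.52$ at $n=6,7,8,9$, while the limiting geometric mean is $e^{-4}\approx0.018$. In this averaged sense the singular solutions dominate.

The second consequence concerns integrands. A KLT formula valid for arbitrary integrands needs a family whose values on the solutions span $\C^{\N^{(k)}_n}$. For $k=2$ the Parke--Taylor factors suffice \cite{CHY1}. For $k\geq3$ they are too few at large $n$. The natural enlargement is the span of all forms $d\log g_1\wedge\cdots\wedge d\log g_d$, where the $g_i$ are projectively invariant ratios of products of brackets. This contains the forms $\Omega_\alpha$ and the color-ordered forms constructed in \cite{Early}.

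This span has dimension at most $\binom{\binom nk}d\leq\big(e\,n^k/(k!\,d)\big)^d$. Dividing by \eqref{main} we find
\be\label{dlog}
\frac{\dim\,{\rm span}\{d\log\text{ forms}\}}{\N^{(k)}_n}\leq\left(K!\,\Big(\frac e{kK}\Big)^{K}\right)^{n}e^{o(n)}.
\ee
The base is $e^2/18\approx0.41$ for $k=3$, and it is at most $(e/k)^K<1$ for every $k\geq3$. Hence \emph{for fixed $k\geq3$ and large $n$, any matrix of amplitudes built from these $d\log$ integrands has rank exponentially smaller than the number of solutions.} The soft bound \eqref{naive} is too weak for this argument, since for $k=3$ it would give the base $e^6/18>1$.

\section{\label{sec:disc}Discussion}

We have shown that for $k\geq3$ the scattering equations have as many solutions, up to a factor $e^{o(n)}$, as they would if the brackets were generic polynomials of the same degrees. The standard case $k=2$ is the exception, since $(n-3)!$ falls short of $n^n$ by a factor $e^{n+o(n)}$. The proof shows where the difference arises. For $k=2$ the flow in \eqref{Delta} is not short, and imposing $x_a=x_b$ and $x_b=x_c$ forces a third bracket to vanish with $|C(e)|=2$. For $k\geq3$ the extra incidences in our construction only follow from long chains of conditions.

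Formula \eqref{main} does not give the exact value of any new $\N^{(k)}_n$. It also leaves the subexponential factor open. The upper bound \eqref{upper} is $\Lambda_n^n$ times a power of $n$, and it would be interesting to know whether a lower bound of that form holds.

Two further questions concern amplitudes. The argument of Section~\ref{sec:trop} relies on a positive parametrization, so it does not settle the conjecture of \cite{CEZ} for arbitrary generalized color orderings. Finally, \eqref{dlog} does not identify the first $n$ at which $d\log$ forms fail to span, or the integrands that should be added to them.

\appendix

\section{\label{app:prob}Estimates for Random Points}

In this appendix we prove (R1)--(R4). The points $x_a$ are independent and uniform on the unit sphere of $\C^k$.

\paragraph{Single brackets.} Given all points except $a\in I$, the ratio $|p_I|^2/\rho_{I\setminus a}^2$ has density $K(1-t)^{K-1}$ on $[0,1]$. Hence
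\be\label{cond}
\mathbb{P}\big(|p_I|\leq t\ \big|\ x_b,\,b\neq a\big)\leq\frac{Kt^2}{\rho_{I\setminus a}^2},\qquad
\mathbb{P}\big(I\in\E\ \big|\ x_b,\,b\neq a\big)\leq\frac{K\varepsilon^2}{\eta^2}.
\ee
By Gram--Schmidt, $\rho_J^2$ is a product of independent ${\rm Beta}(k-i,i)$ variables with $i=1,\ldots,K-1$. The first parameter equals $2$ for one of them and is larger for the rest. Therefore $\mathbb{P}(\rho_J\leq t)=O(t^4)$. In particular $\Ex\,\rho_J^{-2}$ is finite, and $\mathbb{P}(|p_I|\leq t)=O(t^2)$.

By \eqref{cond}, two distinct brackets both lie in $\E$ with probability $O(\varepsilon^4)$. Let $Q$ be the number of pairs of distinct members of $\E$ that share at least two points. Let $\deg a$ be the number of members of $\E$ that contain $a$. Using \eqref{eps},
\be\label{moments}
\Ex|\E|=O(\nu L),\qquad\Ex\,Q=O(L^2),\qquad\Ex\sum_a(\deg a)^2=O(\nu L^2).
\ee

\paragraph{The spectrum.} Split $G:=\sum_{I\in\E}v_Iv_I^\dagger$ into $K\times K$ blocks $G_{ab}$. Invariance under the stabilizer of $x_a$ gives $\Ex(G_{aa}\,|\,x_a)=\vartheta L\,\mathbb{I}$, where for any $I\ni a$
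\be
\vartheta=\frac1{K\varepsilon^2}\,\Ex\Big[\mathbf{1}_{I\in\E}\,\big(\rho_{I\setminus a}^2-|p_I|^2\big)\Big].
\ee
Without the conditions $\rho_{I\setminus b}\geq\eta$ this tends to $1$ as $\varepsilon\to0$, by the density above and dominated convergence. By \eqref{cond} those conditions lower it by at most $k\,\Ex[\rho_J^{-2}\mathbf{1}_{\rho_J<\eta}]$. We fix $\eta$ so that this is at most $\delta/2$. Then $\vartheta\geq1-\delta$ for large $\nu$.

Given $x_a$, the terms of $G_{aa}$ from two brackets that share only $a$ are independent. For $a\neq b$, any two brackets that contribute to $G_{ab}$ share two points. All terms are bounded, and those in $G_{aa}$ have positive semidefinite means. Expanding the square therefore gives
\be
\Ex\,{\rm tr}\,(G-\vartheta L\,\mathbb{I})^2=O\big(\Ex|\E|+\Ex\,Q\big)=O(\nu L).
\ee
The expected number of eigenvalues of $G$ below $(1-2\delta)L$ is thus $O(\nu/L)$. Deleting a bracket changes $G$ by a matrix of rank one. It follows that (R1) holds with probability tending to one, as long as $\E'$ is obtained by deleting $o(\nu)$ brackets from $\E$.

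\paragraph{Discarding points.} Let $Z_a(t)$ be the number of brackets containing $a$ with $|p_I|\leq t\varepsilon$, so that $\Ex Z_a(t)=O(Lt^2)$. Put $M_a:=\sum_i4^{-i}Z_a(2^i)$, where $i$ runs from $0$ to the first value with $2^i\varepsilon\geq1$. There are $O(L)$ terms, so $\Ex M_a=O(L^2)$.

We discard $a$ if $M_a>L^8$, if $|x_{a,0}|<L^{-3}$, or if $a$ lies in a set $J$ with $\rho_J<\nu^{5/8}\varepsilon$. The remaining set $R$ obeys (R2) and (R3). The first two events have probability $O(L^{-6})$. The expected number of offending sets $J$ is $O(\nu^{K+5/2}\varepsilon^4)=O(L^2\sqrt\nu)$. By Markov's inequality and \eqref{moments}, with probability tending to one at most $\nu L^{-5}$ points are discarded and $\sum(\deg a)^2\leq\nu L^3$. By Cauchy--Schwarz, at most $\nu/L$ members of $\E$ then contain a discarded point. We delete them.

\paragraph{Short cycles.} We also delete the pairs counted by $Q$. If short cycles remain in the incidence graph, a shortest one consists of $l\geq3$ brackets on exactly $lK$ points. Since $k\geq3$, each of its brackets has a point that lies in none of the others. By \eqref{cond}, the expected number of such cycles in $\E$ is at most $\nu^{lK}(K\varepsilon^2/\eta^2)^l=O(L)^l$. The sum over $l\leq\sqrt L$ is $\nu^{o(1)}$. Deleting the brackets of all these cycles gives (R4). With probability tending to one we have deleted only $o(\nu)$ brackets in total, as required.

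\section{\label{app:inter}Counting Well-Conditioned Subsets}

In this appendix we prove \eqref{ri}. The existence of one well-conditioned subset is the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}. We follow its proof by interlacing polynomials, due to Marcus, Spielman and Srivastava \cite{MSS}, but keep all favorable branches instead of one.

Put $w_t:=\sqrt M\,u_t$. For a sequence $T=(t_1,\ldots,t_i)$ with $i\leq j$ let $A_T:=\sum_{l}w_{t_l}w_{t_l}^\dagger$. Since $A_T$ has rank at most $i$, we can define a monic polynomial $Q_T$ of degree $j$ by
\be
x^{D-j}Q_T(x):=(1-\partial_x)^{j-i}\det(x-A_T).
\ee
We have $\det(x-A-ww^\dagger)=\det(x-A)\,(1-w^\dagger(x-A)^{-1}w)$, and the average of $w_tw_t^\dagger$ is $\mathbb{I}$. Hence $Q_T$ is the average of its children $Q_{Tt}$ over $t=1,\ldots,M$. For $i=j$ it is the characteristic polynomial of $\Gram_T(w)$.

For monic real-rooted polynomials of degree $D$ write $f\prec g$ if their ordered roots obey $f_1\leq g_1\leq f_2\leq\cdots\leq f_D\leq g_D$. We use three standard facts. First, $\det(x-A)\prec\det(x-A-ww^\dagger)$ for Hermitian $A$. Second, $f\prec(1-\partial_x)f$. Third, $1-\partial_x$ preserves the relation $\prec$, by the Hermite--Kakeya--Obreschkoff theorem. In particular all roots of $Q_T$ are real and nonnegative. For $i<j$ the polynomial $f:=(1-\partial_x)^{j-i-1}\det(x-A_T)$ satisfies both $f\prec x^{D-j}Q_T$ and $f\prec x^{D-j}Q_{Tt}$. The second smallest root of $Q_{Tt}$ is therefore at least the smallest root of $Q_T$.

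Let $x_0:=M\theta=\delta(\sqrt D-\sqrt j)^2$. Call $T$ favorable if all roots of $Q_T$ exceed $x_0$, and set $W_T:=(-1)^jQ_T(x_0)$. An unfavorable child of a favorable $T$ has exactly one root $\leq x_0$, so it has $W_{Tt}\leq0$. Hence for favorable $T$,
\be\label{branch}
W_T\leq\frac1M\sum_{t:\ Tt\ {\rm favorable}}W_{Tt}.
\ee

For the empty sequence, $Q_\emptyset=(-1)^jj!\,L_j^{(a)}$ is a Laguerre polynomial with $a=D-j$. The product of its roots is $D!/(D-j)!$. The roots are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $2l+a+1$ for $0\leq l<j$, and off-diagonal entries $\sqrt{l(l+a)}$ for $1\leq l<j$. By Gershgorin's theorem each root is at least
\be
\min_{0\leq l<j}\ \frac12\Big[\big(\sqrt{l+a}-\sqrt l\big)^2+\big(\sqrt{l+1+a}-\sqrt{l+1}\big)^2\Big]\geq\big(\sqrt D-\sqrt j\big)^2.
\ee
Thus $\emptyset$ is favorable and $W_\emptyset\geq(1-\delta)^jD!/(D-j)!$.

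A favorable sequence of length $j$ has distinct entries. They form a set $H$ with $\Gram_H(u)>\theta\,\mathbb{I}$, and $W_T\leq M^j\det\Gram_H(u)$. Each such $H$ comes from $j!$ sequences. Iterating \eqref{branch} $j$ times now gives \eqref{ri}.

\end{document}
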